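# Existence of Feedback Nash Equilibria in LQ Infinite-Horizon Discrete-Time Dynamic Games Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the question of whether a two-player, discrete-time, linear-quadratic (LQ) game over an infinite horizon has a stationary linear Feedback Nash Equilibrium (F-NE). Three results are obtained. First, we classify all F-NE of a family of fully actuated games of arbitrary dimension $n$, and deduce that the number of F-NE can grow faster than exponentially in $n$, even on an open set of data. Second, we show that stable exogenous signals can impose prescribed linear constraints on these equilibria. Finally, we prove that deciding the existence of a F-NE is complete for the existential theory of the reals, hence NP-hard. This holds even if all weights are positive definite and each player can stabilize the system alone. Moreover, up to homotopy and finite multiplicity, any compact real algebraic set defined over the rationals occurs as the set of F-NE of such a game.

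**Keywords.** Infinite-horizon dynamic games; feedback Nash equilibria; existential theory of the reals.

## 1. Introduction

Dynamic games describe several decision makers who steer a common system towards different goals. Linear dynamics and quadratic costs give the basic model of the theory, with applications in economics, robotics and energy systems (see, *e.g.*, [2, 9]). With a single player, stabilizability and positive definite weights guarantee exactly one optimal feedback. With two players, *Feedback Nash Equilibria* (F-NE) correspond to the stabilizing solutions of coupled matrix equations [1, 2]. When these equations have a solution, and how many they can have, are long-standing questions.

In discrete time the answers are known for scalar dynamics. Two-player games have between one and three F-NE [3], and scalar games with more players are analyzed in [4, 5]. For a vector state, an equilibrium is obtained whenever the finite-horizon equilibria converge [2, 6], but the scalar existence conditions have not been extended [6]. The recent work [7] regards the problem as largely open and proves existence for a robustified solution concept. In continuous time, sufficient conditions go back to [8], it is known that a game may have no equilibrium, one, or several [9], and algebraic methods compute all of them [10]. Open-loop equilibria with a feedback synthesis are better understood, since they can be read off the invariant subspaces of a single matrix [1, 11, 12]. It is natural to ask for a comparable test for F-NE.

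The main contribution of this paper is to determine the complexity of the existence question: it is *∃ℝ-complete* (Theorem 4.6). It is therefore exactly as hard as deciding whether an arbitrary system of polynomial equations has a real solution, and no polynomial-time necessary and sufficient condition exists unless P = NP. The same construction shows that the set of F-NE may have essentially arbitrary topology, and that the gains may require arbitrary real algebraic numbers (Corollary 4.7). In addition, for even $n$ we obtain an open set of games with $n$ states and at least $n!/(n/2)!$ equilibria (Theorem 3.3), whereas products of scalar games give $3^n$. We are not aware of an earlier hardness result for this existence problem, or of an earlier superexponential lower bound.

One step of our approach resembles an idea of Monti, Nortmann, Mylvaganam and Sassano [1], who in turn draw on [13]. They treat a best response as an LQ problem with a known exogenous input, whose solution is a feedback term plus a feedforward term. They use this to study open-loop equilibria. The F-NE of our games split in a similar way. The feedforward terms of the two players then solve a joint linear system, which is singular for certain exogenous modes, and we use these singularities to encode polynomial equations. For games with finitely many actions, ∃ℝ-completeness and universality results appear in [14, 15, 16]. In particular, the strategy of turning constraints on equilibria into a pure existence question, by means of a component without equilibria, is used for stochastic games in [15].

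Section 2 states the problem. Section 3 classifies the F-NE of a fully actuated game. Exogenous signals are added in Section 4, where the main result is proved. Section 5 contains examples and Section 6 concludes.

**Notation.** A matrix is *Schur* if its eigenvalues lie in the open unit disk. The symbols $\succ$ and $\succeq$ refer to the usual order on symmetric matrices, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, and $[M,M']=MM'-M'M$.

## 2. Problem statement and preliminaries

Consider the system and cost functionals

$$x(k+1)=Ax(k)+B_1u_1(k)+B_2u_2(k),\qquad x(0)=x_0, \tag{2.1}$$

$$J_i=\frac12\sum_{k=0}^{\infty}\Big(x(k)^\top Q_ix(k)+u_i(k)^\top R_iu_i(k)\Big),\qquad i=1,2, \tag{2.2}$$

with $Q_i\succeq0$ and $R_i\succ0$. For strategies $u_i=K_ix$, let $A_{cl}=A+B_1K_1+B_2K_2$.

**Definition 2.1.** The pair $(K_1,K_2)$ is a *F-NE* if $A_{cl}$ is Schur and, for every $x_0$, neither player can decrease its cost by changing its own gain to another one that keeps the closed loop Schur.

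We rely on the following characterization, from [1, Sec. 3] (see also [2, Sec. 6.2.3]).

**Proposition 2.2.** *The pair $(K_1,K_2)$ is a F-NE if and only if $A_{cl}$ is Schur and there exist symmetric matrices $P_1,P_2$ such that, for $i=1,2$,*

$$P_i=Q_i+K_i^\top R_iK_i+A_{cl}^\top P_iA_{cl}, \tag{2.3a}$$

$$0=R_iK_i+B_i^\top P_iA_{cl}. \tag{2.3b}$$

Since $A_{cl}$ is Schur, (2.3a) determines $P_i$ uniquely and gives $P_i\succeq Q_i$.

The *existence problem* is to decide, given rational matrices $A,B_i,Q_i,R_i$ written in binary, whether the game has a F-NE. The class ∃ℝ consists of the decision problems that reduce in polynomial time to the real solvability of a system of polynomial equations with integer coefficients [14]. It contains NP and is contained in PSPACE [18]. We use the following complete problem [17, Lemma 3.9].

**Proposition 2.3.** *It is ∃ℝ-complete to decide whether finitely many polynomials of degree at most two, with integer coefficients, have a common zero in the closed unit ball.*

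## 3. F-NE for a fully actuated game

For an $n\times n$ matrix $Q\succ0$, let $\Gamma(Q)$ denote the game with

$$A=2I,\qquad B_1=B_2=R_1=R_2=I,\qquad Q_1=Q_2=Q.$$

In this section we find all of its equilibria. Define

$$\psi(f)=\frac1f-\frac32+\frac{f^2}{4}.$$

**Lemma 3.1.** *The F-NE of $\Gamma(Q)$ correspond bijectively to the pairs of symmetric matrices $(F,Z)$ such that $0\prec F\prec I$ and*

$$\psi(F)-FZ^2F=Q,\qquad Z-FZ-ZF=0. \tag{3.1}$$

*The correspondence is given by $A_{cl}=F$, $P_{1}=F^{-1}-\tfrac12I+Z$, $P_{2}=F^{-1}-\tfrac12I-Z$ and $K_i=-P_iF$.*

**Proof.** Write $F=A_{cl}$. By (2.3b), $K_i=-P_iF$, and hence $(I+P_1+P_2)F=2I$. As $P_i\succ0$, the matrix $F$ is symmetric and positive definite. It is Schur if and only if $F\prec I$.

Let $X=(P_1+P_2)/2=F^{-1}-\tfrac12I$ and $Z=(P_1-P_2)/2$. Equation (2.3a) states that the residuals

$$\rho_i=P_i-Q-F(P_i+P_i^2)F$$

vanish. Since $X+X^2=F^{-2}-\tfrac14I$ and $Z+XZ+ZX=F^{-1}Z+ZF^{-1}$, we have

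$$\tfrac12(\rho_1+\rho_2)=\psi(F)-FZ^2F-Q,\qquad \tfrac12(\rho_1-\rho_2)=Z-FZ-ZF. \tag{3.2}$$

This gives (3.1). Conversely, given $(F,Z)$, the stated formulas yield $2I+K_1+K_2=F$ and (2.3b), and (2.3a) follows from (3.2). □

Some scalar functions are needed to solve (3.1). On $(0,1]$ we have $\psi'<0$, and $\psi$ decreases from $+\infty$ to $-1/4$. For $q>0$, let $\varphi(q)\in(0,1)$ be the solution of $\psi(f)=q$, and let

$$h_q(f)=\frac{\psi(f)-q}{f^2}.$$

On $(0,1)$, the function $h_q$ is positive exactly for $f<\varphi(q)$. Its derivative is negative on $(0,\varphi(q)]$.

Call $q,q'>0$ *compatible* if $\varphi(q)+\varphi(q')>1$. The conditions

$$h_q(f)=h_{q'}(1-f)=z^2,\qquad z>0,\qquad 0<f<1 \tag{3.3}$$

force $1-\varphi(q')<f<\varphi(q)$, so they require compatibility. On this interval $h_q(f)-h_{q'}(1-f)$ decreases strictly from a positive to a negative value. For compatible $q,q'$, therefore, (3.3) has a unique solution, denoted $f(q,q')$, $z(q,q')$.

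Observe that $f(q',q)=1-f(q,q')$, and that $f(q,q')=1/2$ if and only if $q=q'$. Moreover, $f(q,q')$ is injective in each argument, since (3.3) determines either weight from the other one and $f$.

**Theorem 3.2.** *A pair $(F,Z)$ describes a F-NE of $\Gamma(Q)$ if and only if there is an orthonormal basis of eigenvectors of $Q$ that splits into blocks of the following three kinds.*

1. *A **single** $v$, with $Qv=qv$, $Fv=\varphi(q)v$ and $Zv=0$.*
2. *A **signed single** $v$, with $Qv=qv$, $\varphi(q)>1/2$, $Fv=v/2$ and $Zv=\pm z(q,q)v$.*
3. *A **pair** $(v,v')$, with $Qv=qv$ and $Qv'=q'v'$ for distinct compatible $q,q'$, and*
$$Fv=fv,\qquad Fv'=(1-f)v',\qquad Zv=zv',\qquad Zv'=zv,$$
*where $f=f(q,q')$ and $z=z(q,q')$.*

**Proof.** Each kind of block satisfies (3.1), by the definition of $\varphi$ and by (3.3). This proves sufficiency.

Conversely, the second equation in (3.1) says that $Z$ anticommutes with $F-\tfrac12I$. Hence $Z^2$ commutes with $F$, and $\mathbb R^n$ is the orthogonal sum of the spaces

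$$\mathcal W(f,z)=\{v:\ Fv=fv,\ Z^2v=z^2v\},\qquad z\ge0.$$

By the first equation in (3.1), $Q$ acts on a nonzero $\mathcal W(f,z)$ as a scalar $q$ with $h_q(f)=z^2$.

If $z=0$, then $f=\varphi(q)$, and any orthonormal basis of $\mathcal W(f,0)$ consists of singles.

If $z>0$, then $Z/z$ maps $\mathcal W(f,z)$ isometrically onto $\mathcal W(1-f,z)$. On the latter space $Q$ acts as a scalar $q'$, and (3.3) holds. For $f=1/2$, the map $Z/z$ is a symmetric involution of $\mathcal W(f,z)$, and diagonalizing it gives signed singles. For $f<1/2$, take an orthonormal basis of $\mathcal W(f,z)$ and pair each of its vectors $v$ with $v'=Zv/z$. These pairs account for $\mathcal W(1-f,z)$ as well. □

The pairs have no scalar counterpart, and they are responsible for the following count.

**Theorem 3.3.** *Let $Q=\operatorname{diag}(q_1,\dots,q_n)$ with distinct $q_j\in(0,9/16)$. Then $\Gamma(Q)$ has exactly*

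$$\sum_{0\le j\le n/2}\frac{n!}{j!\,(n-2j)!}\,3^{\,n-2j} \tag{3.4}$$

*F-NE. Furthermore, for every even $n$ there is a non-empty open set of $n\times n$ data $(A,B_1,B_2,Q_1,Q_2,R_1,R_2)$ on which the game has at least $n!/(n/2)!\ge(n/2)^{n/2}$ F-NE.*

**Proof.** Since $\psi(1/2)=9/16$, we have $\varphi(q_j)>1/2$ for all $j$, so any two weights are compatible. Up to signs, the basis in Theorem 3.2 is the standard one. There are $n!/(2^jj!(n-2j)!)$ ways to form $j$ pairs. Each pair admits two signs for its entry of $Z$, and each remaining index admits three choices. Different choices give different matrices $Z$, which proves (3.4).

For the second claim, choose the weights so that $f(q_i,q_j)\ne f(q_k,q_l)$ whenever $i,j,k,l$ are distinct. By injectivity in each argument, this can be done one weight at a time, avoiding finitely many values at each step. Consider any of the $n!/(n/2)!$ equilibria in which every index $j$ has a partner $j'$. Then $F=\operatorname{diag}(f_j)$ has distinct entries, and $f_j+f_k=1$ if and only if $k=j'$.

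We claim that the derivative of

$$G(F,Z)=\big(\psi(F)-FZ^2F,\ Z-FZ-ZF\big)$$

is invertible at this point. Let $(\delta F,\delta Z)$ lie in its kernel. As the $f_j$ are distinct, we may write

$$\delta F=[\Omega,F]+D,\qquad \delta Z=[\Omega,Z]+Y,$$

with $\Omega$ skew-symmetric, $D=\operatorname{diag}(d_j)$ and $Y$ symmetric. The map $G$ commutes with orthogonal conjugation, so its derivative sends $(D,Y)$ to $(-[\Omega,Q],0)$.

The second component of this identity reads

$$(1-f_j-f_k)Y_{jk}=(d_j+d_k)Z_{jk}.$$

Thus $Y_{jk}=0$ for $k\neq j'$, and $d_{j'}=-d_j$. The first component of the derivative at $(D,Y)$ is then a diagonal matrix, with entries

$$f_j^2\big(h_{q_j}'(f_j)\,d_j-2Z_{jj'}Y_{jj'}\big).$$

Since $[\Omega,Q]$ has zero diagonal, these entries and $[\Omega,Q]$ all vanish. Hence $\Omega=0$, because the $q_j$ are distinct. Comparing the entries $j$ and $j'$ gives

$$\big(h'_{q_j}(f_j)+h'_{q_{j'}}(f_{j'})\big)d_j=0.$$

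Both derivatives are negative, so $D=0$ and then $Y=0$. This proves the claim.

Finally, since $I+P_1+P_2$ is invertible, (2.3b) determines the gains as smooth functions of $(P_1,P_2)$ and of the data near each of these equilibria. By (3.2) and the claim, the remaining equations (2.3a) have an invertible derivative with respect to $(P_1,P_2)$. The implicit function theorem shows that each equilibrium persists under small changes of all the data. The perturbed equilibria remain distinct and stabilizing. □

**Remark 3.4.** Open-loop equilibria with a feedback synthesis are obtained in [1, Sec. 4.2] from invariant subspaces of a $3n\times3n$ matrix. A matrix of order $O(n)$ with distinct eigenvalues has only $2^{O(n)}$ invariant subspaces. By Theorem 3.3, the F-NE cannot in general be listed in this way. △

## 4. F-NE for games with exogenous signals

If $Q$ has a repeated eigenvalue, Theorem 3.2 leaves a free choice of orthonormal vectors in its eigenspace. We turn this freedom into the unknowns of a system of equations in three steps. Section 4.1 determines which equilibria of $\Gamma(Q)$ survive when exogenous signals are added. Section 4.2 designs signals that confine each chosen vector to a prescribed subspace. Section 4.3 shows that these conditions encode arbitrary quadratic equations.

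### 4.1. Feedback and feedforward gains

**Assumption 4.1.** The state is $x=(\xi,y)\in\mathbb R^n\times\mathbb R^p$, the control weights are $R_1=R_2=I$, and

$$A=\begin{bmatrix}2I&0\\0&E\end{bmatrix},\qquad B_1=B_2=\begin{bmatrix}I\\0\end{bmatrix},\qquad Q_i=\begin{bmatrix}Q&H_i\\H_i^\top&\theta I\end{bmatrix}\succ0,$$

where $E$ is diagonal with entries in $(0,1)$.

Here $y$ is a known decaying signal that enters only the costs. Each player can stabilize the system alone, so each one separately satisfies the standard hypotheses of the LQ regulator. We call a diagonal entry of $E$, together with the corresponding columns of $H_1$ and $H_2$, a *mode*.

**Lemma 4.2.** *Let Assumption 4.1 hold and write $K_i=[\,\bar K_i\ \ L_i\,]$. Then $(K_1,K_2)$ is a F-NE if and only if $(\bar K_1,\bar K_2)$ is a F-NE of $\Gamma(Q)$, described by some $(F,Z)$, and for every mode*

$$\big(2F^{-1}-e(I+\tfrac12F)\big)s-eFZ\,d=-e\,g^+, \tag{4.1a}$$

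$$(2I-eF)Z\,s+\big(I-e(I+\tfrac12F)\big)d=-e\,g^-. \tag{4.1b}$$

*Here $e$ is the entry of $E$ for that mode, and $s,d,g^+,g^-$ are the corresponding columns of $L_1+L_2$, $L_1-L_2$, $H_1+H_2$ and $H_1-H_2$.*

**Proof.** The closed-loop matrix is

$$\begin{bmatrix}F&L\\0&E\end{bmatrix},\qquad F=2I+\bar K_1+\bar K_2,\qquad L=L_1+L_2,$$

and it is Schur if and only if $F$ is. Denote the first block row of the value matrix of player $i$ by $[\,P_i\ \ W_i\,]$.

The upper left block of (2.3a) and the first block of (2.3b) are the equations of $\Gamma(Q)$. The lower right block of (2.3a) is a Lyapunov equation in $E$, which always has a unique symmetric solution. Using $\bar K_i=-P_iF$ and $F=F^\top$, the remaining blocks are

$$L_i=-(P_iL+W_iE),\qquad W_i=H_i-FP_iL_i+F(P_iL+W_iE).$$

Given the first equation, the second is equivalent to $W_i=H_i-F(I+P_i)L_i$. Eliminating $W_i$ leaves

$$L_i+P_iL-F(I+P_i)L_iE=-H_iE,\qquad i=1,2.$$

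Add and subtract these two equations, and use the expressions for $P_1,P_2$ in Lemma 3.1. Column by column, the result is (4.1). □

When (4.1) is solvable for every mode, we say that $(F,Z)$ *extends*.

**Remark 4.3.** The term $W_iy$ plays the role of the affine part of the costate in [1, Sec. 4.1]. For one player that term is given by a convergent series, so it always exists. In a game, the exogenous input seen by each player includes the feedforward action of the opponent, and the resulting system (4.1) may be singular. △

### 4.2. Resonant modes

Fix $\bar q=55/36$, so that $\varphi(\bar q)=1/3$. We shall see that a pair with first weight $\bar q$ makes (4.1) singular at the zeros of

$$\chi(e,f)=\Big(\frac2f-e\Big(1+\frac f2\Big)\Big)\Big(1-\frac{e(3-f)}2\Big)+ef\big(2-e(1-f)\big)h_{\bar q}(f). \tag{4.2}$$

Since the data of the game must be rational, we need many rational zeros.

**Lemma 4.4.** *Given $N$, one can compute in time polynomial in $N$ rational numbers $q_j>0$, $e_j\in(0,1)$ and $f_j\in(0,1/3)$, for $j=1,\dots,N$, such that:*

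1. *the numbers $\bar q,q_1,\dots,q_N$ are distinct, $q_j$ is compatible with $\bar q$, and $f(\bar q,q_j)=f_j$;*
2. *$\chi(e_l,f_j)=0$ if and only if $l=j$.*

**Proof.** Expanding (4.2) gives

$$f\chi(e,f)=2-e\Big(6+2\bar q-\frac2f\Big)+e^2\Big(\frac52-\frac1f+\bar q(1-f)\Big)=e\Big(1-\frac e2\Big)\gamma(\alpha,\beta),$$

where

$$\alpha=\frac2e-1,\qquad \beta=\frac2f,\qquad \gamma(\alpha,\beta)=\alpha+\beta-\frac{55}{9\alpha\beta}-\frac{127}{18}.$$

For $\alpha,\beta>0$, both partial derivatives of $\gamma$ are positive.

In the coordinates $a=1980/\alpha$ and $b=18\beta a$, the equation $\gamma=0$ becomes

$$\mathcal E:\qquad b^2-127\,ab+35640\,b=a^3.$$

(This is the curve of triples with a given sum and product, cf. [21].) Its discriminant is $35640^3(-127^3-27\cdot35640)<0$. Hence $\mathcal E$ is an elliptic curve, and its real points form a connected group, isomorphic to a circle.

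The values $(e,f)=(3/4,1/3)$ give the point $\mathsf P=(1188,128304)$ of $\mathcal E$. The tangent at $\mathsf P$ has slope $\lambda=17280/119$. The first coordinate of $2\mathsf P$ is $\lambda^2-127\lambda-2376$, whose denominator is divisible by $7$. An affine rational torsion point of a Weierstrass equation with integer coefficients satisfies $4a\in\mathbb Z$ [19, Thm. VII.3.4]. Thus $\mathsf P$ has infinite order, and its positive multiples are dense in $\mathcal E(\mathbb R)$.

Let

$$q(f)=\psi(1-f)-(1-f)^2h_{\bar q}(f),$$

and let $\mathcal J\subset\mathcal E(\mathbb R)$ be the open set on which $0<e<1$, $0<f<1/3$ and $q(f)>0$. Near $\mathsf P$ the curve is a graph over $f$, because $\partial\gamma/\partial\alpha>0$. At $\mathsf P$ we have $e=3/4$ and $q(1/3)=1/9$. Hence $\mathcal J$ is not empty.

By density and compactness, there is a constant $C$ such that the translates $\mathcal J-l\mathsf P$, for $1\le l\le C$, cover $\mathcal E(\mathbb R)$. Among any $C$ consecutive multiples of $\mathsf P$, therefore, at least one lies in $\mathcal J$. The coordinates of $l\mathsf P$ have $O(l^2)$ bits [19, Sec. VIII.9]. So we can compute $\mathsf P,2\mathsf P,\dots,CN\mathsf P$ in polynomial time and select $N$ distinct points $(e_j,f_j)$ of $\mathcal J$. Set $q_j=q(f_j)$.

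Since $\gamma$ is strictly increasing in each variable, the $e_j$ are distinct, the $f_j$ are distinct, and item 2 holds. By construction $h_{q_j}(1-f_j)=h_{\bar q}(f_j)>0$. Thus $q_j$ is compatible with $\bar q$ and $f(\bar q,q_j)=f_j$. As the $f_j$ are distinct and differ from $1/2$, item 1 follows. □

Now let $\mathcal U_1,\dots,\mathcal U_N\subset\mathbb R^m$ be subspaces with given rational bases, and let $w\in\mathbb Q^m$. We define a game $\mathcal G(\mathcal U_1,\dots,\mathcal U_N;w)$ satisfying Assumption 4.1. Take $n=m+N$ and

$$Q=\operatorname{diag}(\bar qI_m,\ q_1,\dots,q_N),$$

with the numbers of Lemma 4.4. Identify $\mathbb R^m$ with the span of the first $m$ coordinate vectors, and call the others $r_1,\dots,r_N$. The modes are as follows.

- For each $j$, and each vector $g$ in a rational basis of the orthogonal complement of $\mathcal U_j$ in $\mathbb R^m$, there is a mode with $e=e_j$. Its column is $g$ in both $H_1$ and $H_2$.
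- There is one *last mode*, with $e=6/7$. Its column is $w$ in $H_1$ and $-w$ in $H_2$.

The choice $\theta=1+\|H_1\|_F^2/\lambda_{\min}(Q)$ makes $Q_1$ and $Q_2$ positive definite. All the data are rational and computable in polynomial time.

Consider a F-NE of $\Gamma(Q)$ and the basis given by Theorem 3.2. Each $q_j$ is a simple eigenvalue of $Q$, so the basis contains $\pm r_j$. Its other vectors form a basis of $\mathbb R^m$, and none of them is a signed single, because $\varphi(\bar q)<1/2$. Each of them is therefore a single or is paired with some $\pm r_j$. In the second case we call $j$ *attached*, and we write the pair as $(v_j,r_j)$, changing both signs if necessary.

**Lemma 4.5.** *A F-NE of $\Gamma(Q)$ extends to $\mathcal G(\mathcal U_1,\dots,\mathcal U_N;w)$ if and only if $v_j\in\mathcal U_j$ for every attached $j$, and $w$ lies in the span of these vectors $v_j$.*

**Proof.** The system (4.1) decouples along the blocks of the basis. Since $g^\pm\in\mathbb R^m$, a block with no vector in $\mathbb R^m$ has zero right-hand side and imposes no condition. Note that $g^-=0$ except in the last mode, where $g^+=0$ and $g^-=2w$.

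For a single $v\in\mathbb R^m$ we have $Fv=v/3$, and (4.1) becomes

$$\big(6-\tfrac76e\big)v^\top s=-e\,v^\top g^+,\qquad \big(1-\tfrac76e\big)v^\top d=-e\,v^\top g^-.$$

The first equation is always solvable. The second is homogeneous except in the last mode, where it is solvable if and only if $v^\top w=0$. Taken together, the singles require exactly that $w$ lie in the span of the vectors $v_j$.

For a pair $(v,r)=(v_j,r_j)$, write $f=f_j$, $f'=1-f$ and $z=\sqrt{h_{\bar q}(f)}>0$. Then (4.1) splits into the two systems

$$\begin{bmatrix}\frac2f-e(1+\frac f2)&-efz\\ (2-ef')z&1-e(1+\frac{f'}2)\end{bmatrix}\begin{bmatrix}v^\top s\\ r^\top d\end{bmatrix}=\begin{bmatrix}-e\,v^\top g^+\\0\end{bmatrix}, \tag{4.3}$$

$$\begin{bmatrix}\frac2{f'}-e(1+\frac{f'}2)&-ef'z\\ (2-ef)z&1-e(1+\frac f2)\end{bmatrix}\begin{bmatrix}r^\top s\\ v^\top d\end{bmatrix}=\begin{bmatrix}0\\-e\,v^\top g^-\end{bmatrix}. \tag{4.4}$$

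The system (4.4) is homogeneous except in the last mode. There $e=6/7$ and $f<1/3$, so both diagonal entries are positive. The off-diagonal entries have opposite signs, so the determinant is positive. Hence (4.4) is always solvable.

The system (4.3) is homogeneous in the last mode. For a mode with $e=e_l$ its determinant is $\chi(e_l,f_j)$, which vanishes only for $l=j$. In that case the first row of the matrix is a multiple of the second row, which is nonzero. So (4.3) is solvable if and only if $v^\top g^+=2v^\top g=0$. As $g$ runs through a basis of the orthogonal complement of $\mathcal U_j$, this means $v_j\in\mathcal U_j$. □

### 4.3. Complexity of the existence problem

By Lemma 4.5, a F-NE amounts to a decomposition of $w$ into mutually orthogonal vectors taken from the subspaces $\mathcal U_j$. We now encode quadratic equations in such a decomposition.

**Theorem 4.6.** *The existence problem for F-NE is ∃ℝ-complete. It remains so for games that satisfy Assumption 4.1.*

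**Proof.** *Membership.* The matrix $A_{cl}$ is Schur if and only if $SS^\top=I+A_{cl}^\top SS^\top A_{cl}$ for some square matrix $S$. Together with (2.3), this is a polynomial system of polynomial size in the unknowns $K_i$, $P_i$ and $S$.

*Hardness, step 1: normalization.* Take an instance of Proposition 2.3 and add one slack variable. This gives quadratic equations $p_j(\eta)=0$, for $j=2,\dots,N-1$, on the unit sphere $|\eta|=1$.

Let $\hat\eta=(\eta,1)$ and write $p_j(\eta)=\hat\eta^\top C_j\hat\eta$, with $C_j$ symmetric and rational. Choose a rational $\delta>0$, of polynomial size, such that every matrix $\tfrac12I+\delta C_j$ is positive definite.

A positive definite rational matrix can be written in polynomial time as $S^\top S$, with $S$ rational and possibly rectangular. Indeed, an $LDL^\top$ factorization reduces this to writing each pivot $u/v=uv/v^2$ as a sum of rational squares. This follows from the binary expansion of $uv$, since each power of two is a sum of at most two squares.

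Factor $\tfrac12I+\delta C_j$ in this way, with $S=[\,T_j\ \ c_j\,]$. On the unit sphere,

$$|T_j\eta+c_j|^2=1+\delta p_j(\eta).$$

With $T_1=I$ and $c_1=0$, the solution set of the instance is therefore

$$\mathcal X=\{\eta:\ |T_j\eta+c_j|=1,\ \ j=1,\dots,N-1\}. \tag{4.5}$$

*Step 2: the subspaces.* Let $m_j$ be the number of rows of $T_j$, and let

$$\mathbb R^m=\mathbb R\oplus\bigoplus_{j=1}^{N-1}\big(\mathbb R\oplus\mathbb R^{m_j}\big).$$

For $j<N$, let $\mathcal U_j$ be the summand $\mathbb R\oplus\mathbb R^{m_j}$. With $t$ and $\eta$ arbitrary, set

$$\mathcal U_N=\Big\{\big(t;\ (t,\ T_j\eta+tc_j)_{j<N}\big)\Big\},\qquad w=\big(1;\ (2,0)_{j<N}\big).$$

Suppose that $w=w_1+\dots+w_N$ with $w_j\in\mathcal U_j$. The first coordinate forces $t=1$. Hence, for a unique $\eta$,

$$w_N=\big(1;\ (1,\ T_j\eta+c_j)_{j<N}\big),\qquad w_j=(1,\ -T_j\eta-c_j)\in\mathcal U_j\quad(j<N). \tag{4.6}$$

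Denote these vectors by $w_j(\eta)$. All of them are nonzero. The first $N-1$ are mutually orthogonal, and

$$w_j(\eta)^\top w_N(\eta)=1-|T_j\eta+c_j|^2.$$

Thus the $N$ vectors are mutually orthogonal if and only if $\eta\in\mathcal X$.

*Step 3: the game.* Consider $\mathcal G(\mathcal U_1,\dots,\mathcal U_N;w)$, and suppose that a F-NE of $\Gamma(Q)$ extends to it. Put $w_j=(v_j^\top w)v_j$ for attached $j$, and $w_j=0$ otherwise. By Lemma 4.5, this is an orthogonal decomposition of $w$ with $w_j\in\mathcal U_j$. By step 2, every $j$ is attached and

$$v_j=\pm\frac{w_j(\eta)}{|w_j(\eta)|},\qquad j=1,\dots,N, \tag{4.7}$$

for some $\eta\in\mathcal X$.

Conversely, for any $\eta\in\mathcal X$ and any signs, the vectors (4.7) are orthonormal. Pair each $v_j$ with $r_j$ and complete the basis of $\mathbb R^m$ with singles. By Theorem 3.2 this defines a F-NE of $\Gamma(Q)$, and by Lemma 4.5 it extends.

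By Lemma 4.2, the game has a F-NE if and only if $\mathcal X\neq\emptyset$. All the steps take polynomial time. □

The reduction also describes the whole set of equilibria.

**Corollary 4.7.** *Games with rational data that satisfy Assumption 4.1 have the following universality properties.*

1. *Let $\mathcal Y$ be a compact real algebraic set defined by polynomials with rational coefficients. There is such a game whose set of F-NE is homotopy equivalent to a disjoint union of finitely many (and at least one) copies of $\mathcal Y$.*
2. *Let $\vartheta$ be a real algebraic number. There is such a game that has a F-NE, and for which $\vartheta$ belongs to the field generated by the entries of $(K_1,K_2)$ at every F-NE.*

**Proof.** By introducing variables for products, we may assume that $\mathcal Y$ is defined by quadratic equations. After a rational rescaling it lies in the open unit ball. The slack variable of step 1 then takes two opposite nonzero values over each point, so the set $\mathcal X$ in (4.5) consists of two copies of $\mathcal Y$.

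Let $\mathcal B$ be the set of pairs $(F,Z)$ that extend. By (4.7), $\mathcal B$ is the image of the compact set $\mathcal X\times\{\pm1\}^N$ under a continuous map. This map is injective, because $v_j$ is a positive multiple of $Zr_j$. It is therefore a homeomorphism.

All points of $\mathcal B$ have the same list of blocks, so for each mode the coefficient matrix of (4.1) has constant rank on $\mathcal B$. Its minimum-norm solution thus depends continuously on $(F,Z)$. The solutions over each point of $\mathcal B$ form an affine space. Moving along straight lines to the minimum-norm solution retracts the set of F-NE by deformation onto a copy of $\mathcal B$. This proves item 1.

For item 2, let $\mu$ be the minimal polynomial of $\vartheta$. Choose a rational interval $[t_-,t_+]$ in which $\vartheta$ is the only root of $\mu$, and take

$$\mathcal Y=\{(t,t'):\ \mu(t)=0,\ \ t'^2=(t-t_-)(t_+-t)\}.$$

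Then one coordinate of every $\eta\in\mathcal X$ is a nonzero rational multiple of $\vartheta$.

At any F-NE, the eigenvalues of $F=2I+\bar K_1+\bar K_2$ are among the rational numbers $1/3$, $f_j$ and $1-f_j$, and $f_N$ is simple. The projector $v_Nv_N^\top$ is therefore a polynomial in $F$ with rational coefficients. Finally, $v_Nv_N^\top w=w_N(\eta)$, and this vector contains $\eta$ as a subvector because $T_1=I$ and $c_1=0$. □

**Remark 4.8.** Theorem 4.6 limits the form that an existence criterion can take. A necessary and sufficient condition that is checkable in polynomial time would give P = NP = ∃ℝ. Suppose instead that existence were equivalent to the feasibility of a linear matrix inequality computable in polynomial time. Infeasibility of such an inequality is equivalent to the feasibility of another one of polynomial size [20], so ∃ℝ would be closed under complementation. △

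## 5. Numerical examples

The following examples can be checked in exact arithmetic.

Consider first $\Gamma(Q)$ with $Q=\operatorname{diag}(1,1/6)$. The data split into two scalar games, with one and three F-NE respectively, and these give three diagonal equilibria. The two weights are compatible, with $f=2/5$ and $z=1/2$. Theorem 3.2 therefore gives exactly two more equilibria. One of them is

$$K_1=-\begin{bmatrix}4/5&3/10\\1/5&7/10\end{bmatrix},\qquad K_2=-\begin{bmatrix}4/5&-3/10\\-1/5&7/10\end{bmatrix},\qquad P_{1,2}=\begin{bmatrix}2&\pm1/2\\\pm1/2&7/6\end{bmatrix},$$

and the other is obtained by exchanging the players. For weights as in Theorem 3.3, formula (3.4) gives $3$, $11$ and $45$ equilibria for $n=1,2,3$.

To see how the last mode selects equilibria, take

$$A=\begin{bmatrix}2&0\\0&e\end{bmatrix},\qquad B_1=B_2=\begin{bmatrix}1\\0\end{bmatrix},\qquad Q_{1,2}=\begin{bmatrix}55/36&\pm1\\\pm1&1\end{bmatrix},\qquad R_1=R_2=1,$$

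with $e\in(0,1)$. The game $\Gamma(55/36)$ has the unique equilibrium $\bar K_1=\bar K_2=-5/6$, with $F=1/3$. For $e\ne6/7$, the system (4.1) gives $L_1=-L_2=-6e/(6-7e)$. For $e=6/7$ it has no solution, so the equilibrium does not extend.

Now keep $e=6/7$ and add a second controlled coordinate with weight $1/18$ and no cross weights. This weight is compatible with $55/36$, since $1/18<1/9=\psi(2/3)$. Of the five equilibria of $\Gamma(\operatorname{diag}(55/36,1/18))$, the three diagonal ones do not extend, while the two that pair the coordinates do.

## 6. Conclusions and further extensions

We have shown that deciding the existence of a stationary linear F-NE in two-player, discrete-time LQ games is ∃ℝ-complete, even with positive definite weights and individual stabilizability. The proof combines an exact classification of the equilibria of a fully actuated game with the feedforward equations generated by exogenous signals. It also shows that equilibrium sets are universal. The classification itself yields superexponentially many equilibria on an open set of data.

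The hard instances rely on stable unreachable modes that are tuned exactly to a singularity. Our results therefore do not decide the existence question for reachable systems or for generic data, and they do not concern approximate equilibria or continuous-time games. It would also be of interest to determine the exact growth rate of the largest number of isolated F-NE.

## References

[1] A. Monti, B. Nortmann, T. Mylvaganam, and M. Sassano, *Feedback and open-loop Nash equilibria for LQ infinite-horizon discrete-time dynamic games*, arXiv:2307.14898, 2023.

[2] T. Başar and G. J. Olsder, *Dynamic Noncooperative Game Theory*, 2nd ed., SIAM, 1998.

[3] G. Salizzoni, R. Ouhamma, and M. Kamgarpour, *Nash equilibria in scalar discrete-time linear quadratic games*, in European Control Conference, 2025, pp. 2416–2421.

[4] B. Nortmann, M. Sassano, and T. Mylvaganam, *Feedback Nash equilibria for scalar N-player linear quadratic dynamic games*, arXiv:2411.19377, 2024.

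[5] C. Cavalagli, A. Bemporad, and M. Zanon, *Characterization and computation of feedback Nash equilibria in scalar discounted N-player linear quadratic games*, arXiv:2606.13087, 2026.

[6] G. Salizzoni, S. Hall, and M. Kamgarpour, *Bridging finite and infinite-horizon Nash equilibria in linear quadratic games*, arXiv:2508.20675, 2025.

[7] B. Velasevic, N. Lanzetti, and E. Mazumdar, *Strategically robust multi-agent control*, arXiv:2611.16388, 2026.

[8] G. P. Papavassilopoulos, J. V. Medanic, and J. B. Cruz, *On the existence of Nash strategies and solutions to coupled Riccati equations in linear-quadratic games*, J. Optim. Theory Appl., 28 (1979), pp. 49–76.

[9] J. Engwerda, *LQ Dynamic Optimization and Differential Games*, Wiley, 2005.

[10] C. Possieri and M. Sassano, *An algebraic geometry approach for the computation of all linear feedback Nash equilibria in LQ differential games*, in IEEE Conference on Decision and Control, 2015.

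[11] G. Freiling, G. Jank, and H. Abou-Kandil, *Discrete-time Riccati equations in open-loop Nash and Stackelberg games*, Eur. J. Control, 5 (1999), pp. 56–66.

[12] G. Salizzoni, S. Hall, B. Nortmann, and M. Kamgarpour, *Stability and equilibrium selection in receding horizon linear-quadratic games*, arXiv:2612.03437, 2026.

[13] J. Engwerda, *The solution of the infinite horizon tracking problem for discrete time systems possessing an exogenous component*, J. Econom. Dynam. Control, 14 (1990), pp. 741–762.

[14] M. Schaefer and D. Štefankovič, *Fixed points, Nash equilibria, and the existential theory of the reals*, Theory Comput. Syst., 60 (2017), pp. 172–193.

[15] K. A. Hansen and S. C. Sølvsten, *Existential theory of the reals completeness of stationary Nash equilibria in perfect information stochastic games*, arXiv:2006.08314, 2020.

[16] R. S. Datta, *Universality of Nash equilibria*, Math. Oper. Res., 28 (2003), pp. 424–432.

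[17] M. Schaefer, *Realizability of graphs and linkages*, in Thirty Essays on Geometric Graph Theory, J. Pach, ed., Springer, 2013, pp. 461–482.

[18] J. Canny, *Some algebraic and geometric computations in PSPACE*, in ACM Symposium on Theory of Computing, 1988.

[19] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[20] M. V. Ramana, *An exact duality theory for semidefinite programming and its complexity implications*, Math. Program., 77 (1997), pp. 129–162.

[21] A. Schinzel, *Triples of positive integers with the same sum and the same product*, Serdica Math. J., 22 (1996), pp. 587–588.
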